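\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}

\title[Cancellation and Kuhn's conjecture]{Cancellation and Kuhn's conjecture on free infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P47, 55P42 (primary), 55P60, 55P15 (secondary)}

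\begin{document}

\begin{abstract}
Kuhn conjectured that the homotopy type of $QX=\Oi\Si X$ determines the stable homotopy type of $X$, and Bruner, Cohen and McGibbon proved this for finite complexes. We show that the conjecture is false for complexes of finite type. There are uncountably many stably inequivalent complexes $X$, with one cell in each even dimension, whose spaces $QX$ are all homotopy equivalent. On the other hand, we prove the conjecture for all connected $p$-local spaces of finite type. We also prove it integrally, for connected spaces of finite type, when the given equivalence is an $H$-map or the rational cup products of $X$ vanish.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Decompositions of homotopy types behave quite differently at a prime and over the integers. Wilkerson \cite{Wilk} showed that simply connected finite $p$-local $H$-spaces and co-$H$-spaces factor uniquely into irreducible pieces. Margolis \cite{Margolis} and Gray \cite{Gray} proved theorems of the same kind for $p$-complete objects of finite type. Integrally even cancellation fails, as Hilton and Roitberg discovered \cite{HR}.

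Huang and Wu \cite{HW}, extending work of Grbi\'c and Wu on finite complexes, used unique decomposition to recover a $p$-local space from its image under a functor such as $\Sigma\Omega$ or $\Omega\Sigma$. Their idea is to cancel everything produced by the common factors of two spaces, and then to inspect the least connected factor that remains. We apply this idea to a functor they do not treat, the free infinite loop space $QX=\Oi\Si X$. Call $X$ and $Y$ \emph{stably equivalent} if $\Si X\simeq \Si Y$. This implies $QX\simeq QY$, and Kuhn conjectured the converse.

\begin{conjecture}[Kuhn; see \cite{Kuhn84,BCM}]\label{conj}
If $QX$ and $QY$ are homotopy equivalent as spaces, then $X$ and $Y$ are stably equivalent.
\end{conjecture}

Bruner, Cohen and McGibbon \cite{BCM} proved the conjecture for finite complexes, by combining Wilkerson's theorem with an analysis of the genus. To our knowledge the conjecture has remained open for infinite complexes of finite type. We settle that case here. The answer is positive at a prime and negative over the integers. The local result needs only the stable type of $QX$.

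\begin{theorem}[Theorem \ref{local}]\label{A}
Let $X$ and $Y$ be connected spaces with $\Si QX\simeq \Si QY$.

$(1)$ If $X$ and $Y$ are $p$-local of finite type, then they are stably equivalent.

$(2)$ If $X$ and $Y$ are of finite type, then for every prime $p$ there is a map $\Si X\to\Si Y$ which is a $p$-local equivalence.
\end{theorem}

After $p$-completion one could argue directly from \cite{Margolis}, and we claim no novelty for that weaker conclusion. To avoid completion, we decompose only in a finite range of degrees, and we pass to the limit with the maps instead of the factors.

The local equivalences can be assembled under either of two hypotheses.

\begin{theorem}[Theorem \ref{integral}]\label{B}
Let $X$ and $Y$ be connected spaces of finite type and let $f\colon QX\to QY$ be a homotopy equivalence. Then $X$ and $Y$ are stably equivalent if

$(1)$ $f$ is an $H$-map, or

$(2)$ all cup products in $\tilde H^*(X;\Q)$ vanish.
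\end{theorem}

Thus the $H$-space $QX$ always determines the stable type of such an $X$. Conjecture \ref{conj} itself holds among spaces of finite type when $X$ is, for example, a suspension or the classifying space of a finite group. Our main result is that it fails in general.

\begin{theorem}[Theorems \ref{uncountable} and \ref{connected}]\label{C}
$(1)$ There is a family of $2^{\aleph_0}$ complexes $X$, each having one cell in every even dimension and no other cells, such that no two are stably equivalent and all the spaces $QX$ are homotopy equivalent.

$(2)$ For all $m,n\geq 1$ there are $m$ complexes $X$, each $(2n-1)$-connected and of finite type, such that no two are stably equivalent and all the spaces $QX$ are homotopy equivalent.
\end{theorem}

The examples are made by Zabrodsky's method of mixing homotopy types \cite{Zab}. At one prime they are $K=K(\Z,2n)$, and away from that prime they are stably wedges of spheres. The stable type records how these two parts are glued. The space $QX$ forgets some of this information, because the localization of $QK$ has self-equivalences whose effect on rational homotopy is not that of any stable map.

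Our examples have polynomial rational cohomology. This suggests a common generalization of Theorem \ref{B}(2) and the theorem of \cite{BCM}, which we leave open.

\begin{question}
Does Conjecture \ref{conj} hold for connected spaces of finite type when every element of $\tilde H^*(X;\Q)$ is nilpotent?
\end{question}

Section 2 sets up unique decomposition in a range and the passage to the limit. Sections 3, 4 and 5 prove Theorems \ref{A}, \ref{B} and \ref{C}. An appendix shows that without the finite type hypothesis the conjecture fails even locally.

Throughout, spaces are pointed, connected and of the homotopy type of CW complexes. A space is \emph{of finite type} if its integral homology groups are finitely generated. It is \emph{$p$-local of finite type} if its reduced integral homology groups are finitely generated $\Zp$-modules.

\section{Cancellation and unique decomposition in a range}
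\noindent For a subring $R\subseteq\Q$, let $\mathcal F_R$ be the homotopy category of spectra whose homotopy groups are finitely generated $R$-modules and vanish in degrees $\leq 0$. Write $P_N$ for the $N$-th Postnikov section. We use two standard facts about $F\in\mathcal F_R$ and $E\in\mathcal F_R$ or $\mathcal F_\Z$. They follow from the Atiyah--Hirzebruch spectral sequence and the Milnor sequence respectively.

\begin{itemize}
\item[(F1)] The $R$-module $[E,P_NF]=[P_NE,P_NF]$ is finitely generated, and its formation commutes with localization of $F$. Its rationalization is $\bigoplus_{i\leq N}\mathrm{Hom}(H_i(E;\Q),H_i(F;\Q))$.
\item[(F2)] The map $[E,F]\to\lim_N[E,P_NF]$ is onto.
\end{itemize}

In this section and the next we fix a prime $p$, and $R$ is $\Z$ or $\Zp$. Write $H_{\leq N}(E)$ for the mod $p$ homology of $E$ in degrees at most $N$.

\begin{definition}
An object of the category $\mathcal A_N$ is a pair $A=(E,e)$, where $E\in\mathcal F_R$ and $e$ is an idempotent endomorphism of $H_{\leq N}(E)$ induced by a self-map of $E$. Put $H(A)=\mathrm{im}(e)$. A morphism from $A$ to $B=(F,e')$ is a linear map $H(A)\to H(B)$ which is the restriction of $e'g_*$ for some $g\colon E\to F$.
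\end{definition}

We write $E$ for $(E,\id)$. Let $|A|$ be the least degree in which $H(A)$ is nonzero, with $|0|=\infty$. The category $\mathcal A_N$ is additive, with direct sums given by wedges, and its idempotents split by construction. Its morphism sets are finite, and $H$ is a faithful additive functor. The summands of $E$ in $\mathcal A_N$ are formal, and we never need to realize them as spectra.

\begin{lemma}\label{KS}
Every object of $\mathcal A_N$ is a finite direct sum of indecomposable objects, which are unique up to order and isomorphism. In particular $A\oplus B\cong A\oplus C$ implies $B\cong C$.
\end{lemma}

\begin{proof}
A decomposition of $A$ exists by induction on $\dim H(A)$. The endomorphism ring of an indecomposable object is finite and has no idempotents other than $0$ and $1$. Each element of a finite ring has an idempotent power, so each endomorphism is nilpotent or invertible. The ring is therefore local. Finite decompositions into objects with local endomorphism rings are unique by the Krull--Schmidt theorem \cite[Section 4]{Krause}.
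\end{proof}

Objects with equivalent Postnikov sections need not be equivalent. The morphisms of $\mathcal A_N$, however, come from maps defined on whole spectra, and this permits the passage to the limit.

\begin{proposition}\label{limit}
Let $E,F\in\mathcal F_R$ be isomorphic in $\mathcal A_N$ for every $N$. Then there is a map $E\to F$ which is a $p$-local equivalence.
\end{proposition}

\begin{proof}
The isomorphisms $E\to F$ in the categories $\mathcal A_N$ form a tower of nonempty finite sets. Choose an element $(u_N)$ of its inverse limit.

Let $I_N$ be the image of $[E,F]$ in $[E,P_NF]$. The maps $I_{N+1}\to I_N$ are onto, and $I_N/pI_N$ is finite by (F1). Since $H_{\leq N}(F)=H_{\leq N}(P_NF)$, there is an exact sequence of towers
\[
0\longrightarrow J_N\longrightarrow I_N\longrightarrow \mathcal A_N(E,F)\longrightarrow 0
\]
with $pI_N\subseteq J_N$. For $M\geq N$ the image of $J_M$ in $I_N$ contains the image of $pI_M$, which is $pI_N$. As $I_N/pI_N$ is finite, these images stabilize. Thus $(J_N)$ is Mittag-Leffler and $\lim^1J_N=0$.

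It follows that $(u_N)$ lifts to $\lim I_N$, and then by (F2) to a map $E\to F$. This map is an isomorphism on mod $p$ homology. The $p$-local homology groups of its cofibre are finitely generated, so they vanish.
\end{proof}

\section{Homotopy rigidity of $\Si Q$ at a prime}
\noindent Let $D_jE=(E^{\wedge j})_{h\Sigma_j}$ be the $j$-th extended power of a spectrum $E$, and put $DE=\bigvee_{j\geq1}D_jE$. We first recall two classical results.

\begin{theorem}[\cite{Snaith,Kahn}]\label{snaith}
For a connected space $X$ there is an equivalence $\Si QX\simeq D(\Si X)$.
\end{theorem}

\begin{theorem}[{\cite[I.2]{BMMS}, \cite[Lemma 1.1]{May}}]\label{homology}
For a connective spectrum $E$ there is an isomorphism
\[
H_*(D_jE;\Z/p)\cong H_*\big(\Sigma_j;H_*(E;\Z/p)^{\otimes j}\big),
\]
natural for maps of spectra, where the right side has the total grading.
\end{theorem}

If $E\in\mathcal F_R$, then $D_jE$ lies in $\mathcal F_R$ and is $(j-1)$-connected, so $DE\in\mathcal F_R$. By Theorem \ref{homology}, $H_{\leq N}(D_jg)$ depends only on $H_{\leq N}(g)$. Hence $D_j(E,e)=(D_jE,D_je)$ defines a functor on $\mathcal A_N$, and
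\begin{equation}\label{HD}
H(D_jA)\cong H_{\leq N}\big(\Sigma_j;H(A)^{\otimes j}\big)
\end{equation}
naturally in $A$. On $\mathcal A_N$ we have $D=D_1\oplus\cdots\oplus D_N$, where $D_1$ is the identity.

\begin{lemma}\label{leading}
For $A,B\in\mathcal A_N$ there is an object $C$ with $|C|\geq |B|+1$ such that
\[
D(A\oplus B)\cong DA\oplus B\oplus C.
\]
\end{lemma}

\begin{proof}
Since $A$ is a retract of $A\oplus B$, we can write $D_j(A\oplus B)\cong D_jA\oplus C_j$, with $C_1=B$. By \eqref{HD}, $H(C_j)\cong H_{\leq N}(\Sigma_j;U_j)$, where $U_j$ is the kernel of
\[
(H(A)\oplus H(B))^{\otimes j}\longrightarrow H(A)^{\otimes j}.
\]
This kernel is spanned by tensors with at least one factor in $H(B)$, and every factor has positive degree. So $|C_j|\geq|B|+j-1$. Take $C=C_2\oplus\cdots\oplus C_N$.
\end{proof}

We can now run the argument of \cite[Section 4]{HW} inside $\mathcal A_N$.

\begin{proposition}\label{Drigid}
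If $E,F\in\mathcal F_R$ and $DE\simeq DF$, then there is a map $E\to F$ which is a $p$-local equivalence.
\end{proposition}

\begin{proof}
Fix $N$. By Lemma \ref{KS} we can write $E\cong A\oplus B$ and $F\cong A\oplus B'$ in $\mathcal A_N$, where $B$ and $B'$ have no indecomposable summand in common. Suppose they are not both zero. By symmetry we may assume that $m=|B|\leq|B'|$.

Apply Lemma \ref{leading} to both sides of $DE\cong DF$ and cancel $DA$. This gives
\[
B\oplus C\cong B'\oplus C',\qquad |C'|>m.
\]
Choose an indecomposable summand $W$ of $B$ with $|W|=m$. By Lemma \ref{KS} it is a summand of $B'$ or of $C'$. The first contradicts the choice of $B$ and $B'$, and the second contradicts $|C'|>m$.

Hence $E\cong F$ in every $\mathcal A_N$, and Proposition \ref{limit} applies.
\end{proof}

\begin{theorem}\label{local}
Suppose that $\Si QX\simeq\Si QY$. If $X$ and $Y$ are $p$-local of finite type, then $\Si X\simeq\Si Y$. If they are of finite type, then for every prime $p$ some map $\Si X\to\Si Y$ is a $p$-local equivalence.
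\end{theorem}

\begin{proof}
Combine Theorem \ref{snaith} with Proposition \ref{Drigid}, taking $R=\Zp$ in the first case and $R=\Z$ in the second.
\end{proof}

\section{Integral rigidity of $Q$}
\noindent To pass from Theorem \ref{local} to an integral statement, it suffices to control homotopy modulo torsion. For finite objects this principle is familiar from the theory of the genus; compare \cite{Zab}. We need it in finite type.

\begin{lemma}\label{torsion}
Let $E,F\in\mathcal F_\Z$ satisfy $E_{(p)}\simeq F_{(p)}$ for every prime $p$. If some map $\varphi\colon E\to F$ is an isomorphism on homotopy groups modulo torsion, then $E\simeq F$.
\end{lemma}

\begin{proof}
Fix $N$, and let $T$ be the torsion subgroup of $[P_NE,P_NF]$. By (F1) it is finite and consists of the rationally trivial maps. Let $S_N$ be the set of equivalences in the coset $P_N\varphi+T$. We claim that $S_N$ is nonempty.

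For a prime $p$, choose an equivalence $a\colon P_NE_{(p)}\to P_NF_{(p)}$ and put $b=a^{-1}P_N\varphi_{(p)}$. The subring $C=\Zp[b]$ of $[P_NE_{(p)},P_NE_{(p)}]$ is commutative and finitely generated as a $\Zp$-module. So it has finitely many maximal ideals. Let $J$ be its ideal of torsion elements. The ring $C/J$ acts faithfully on the lattice $\pi_*(P_NE_{(p)})/\text{torsion}$, and $b$ acts invertibly. By the Cayley--Hamilton theorem, $b$ is a unit in $C/J$.

By the Chinese remainder theorem, choose $t\in J$ congruent to $1-b$ modulo every maximal ideal not containing $J$. Then $b+t$ lies in no maximal ideal, so it is a unit. The torsion element $\tau_p=at$ belongs to the $p$-primary part of $T$, and $P_N\varphi+\tau_p$ is an equivalence at $p$. Almost all $\tau_p$ are zero, and $\tau_q$ vanishes at $p$ when $q\neq p$. Therefore $P_N\varphi+\sum_p\tau_p$ lies in $S_N$, which proves the claim.

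The $S_N$ form a tower of nonempty finite sets. By (F2) an element of its limit is induced by a map $E\to F$, and this map is an equivalence.
\end{proof}

Let $\eta\colon X\to QX$ and $\varepsilon\colon\Si QX\to\Si X$ be the unit and counit. We identify $\pi_*(QX)$ with $\pi_*(\Si X)$.

\begin{lemma}\label{linear}
Let $f\colon QX\to QY$ be a map, and let $\varphi\colon\Si X\to\Si Y$ be adjoint to $f\eta$. If $f$ is an $H$-map, or if all cup products in $\tilde H^*(X;\Q)$ vanish, then $\varphi$ and $f$ induce the same map on rational homotopy groups.
\end{lemma}

\begin{proof}
Use rational coefficients, and let $h$ be the Hurewicz map of $QX$ or $QY$. By \cite[Appendix]{MM}, $h$ is an isomorphism onto the primitives, and these freely generate the homology as a graded commutative algebra. The composite $\varepsilon_*h$ is the stable Hurewicz isomorphism, and $\varepsilon_*$ kills decomposables. So the kernel of $\varepsilon_*$ consists exactly of the decomposables, and it contains no nonzero primitive.

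Given $\alpha\in\pi_*(QX)\otimes\Q$, put $x=\varepsilon_*h(\alpha)$ and $d=\eta_*x-h(\alpha)$. Then $\varepsilon_*d=0$, and
\[
\varphi_*x=\varepsilon_*f_*\eta_*x=\varepsilon_*h(f_*\alpha)+\varepsilon_*f_*d.
\]
It remains to show that the last term vanishes. If $f$ is an $H$-map, then $f_*d$ is decomposable. If the cup products of $X$ vanish, then $x$ is primitive. Hence $d$ is primitive, and so $d=0$.
\end{proof}

\begin{theorem}\label{integral}
Let $X$ and $Y$ be of finite type and let $f\colon QX\to QY$ be a homotopy equivalence. If $f$ is an $H$-map, or if all cup products in $\tilde H^*(X;\Q)$ vanish, then $\Si X\simeq\Si Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{linear}, the adjoint of $f\eta$ is an isomorphism on homotopy groups modulo torsion. Theorem \ref{local} supplies the other hypothesis of Lemma \ref{torsion}.
\end{proof}

Applying this to suspensions shows that a single delooping of $QX$ is always enough.

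\begin{corollary}
Spaces $X$ and $Y$ of finite type are stably equivalent if and only if $Q\Sigma X\simeq Q\Sigma Y$.
\end{corollary}

\section{Non-rigidity of $Q$ on spaces of finite type}
\noindent In this section we construct the counterexamples. We shall need infinite sums of maps, so we begin with those.

Let $A$ be a space of finite type and let $F\in\mathcal F_R$. Call an element of the group $[A,\Oi F]=[\Si A,F]$ \emph{$N$-trivial} if its image in $[\Si A,P_NF]$ is zero. Facts (F1) and (F2) have the following consequences.

\begin{itemize}
\item[(S1)] If $g\colon\Si A\to F$ is zero on rational homology in degrees $\leq N$, then a positive multiple of $g$ is $N$-trivial.
\item[(S2)] Let $(g_i)$ be a family in $[A,\Oi F]$ such that, for each $N$, almost all $g_i$ are $N$-trivial. Then there is a map whose image in each $[\Si A,P_NF]$ is the sum of the images of the $g_i$.
\end{itemize}

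We denote any map as in (S2) by $\sum g_i$. Its effect on each homotopy group of $A$ is the sum of the effects of the $g_i$.

Fix an odd prime $p$ and an integer $n\geq1$. Put
\[
K=K(\Z,2n),\qquad E=\Si K.
\]
Let $\iota\in H^{2n}(K;\Z)$ be the fundamental class, and let $\beta_j\in H_{2nj}(K;\Q)$ be dual to $\iota^j$. The $\beta_j$ with $j\geq1$ form a basis of $H_*(E;\Q)=\pi_*(E)\otimes\Q$.

\begin{definition}
The \emph{degree} of a self-map $g$ of $E_{(p)}$ or of $\Oi E_{(p)}$ is the sequence $(\deg_jg)_{j\geq1}$ in $\Zp$ such that $g$ acts on $\pi_{2nj}\otimes\Q$ as multiplication by $\deg_jg$.
\end{definition}

We identify these self-maps with maps from $K$, respectively $QK$, to $\Oi E_{(p)}$, so that (S1) and (S2) apply to them. Degrees are additive, and they multiply under composition. By Nakayama's lemma, every self-map of the form $\id+pg$ is an equivalence.

Let $[i]\colon K\to K$ be multiplication by $i$. Then $\deg_j\Si[i]=i^j$. For $j,k\geq1$ put
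\[
\sigma_k(j)=\sum_{i=1}^k(-1)^{k-i}\binom ki i^j .
\]
This is the coefficient of $y^j/j!$ in $(e^y-1)^k$, so
\begin{equation}\label{sigma}
\sigma_k(j)=0\quad(j<k),\qquad \sigma_k(k)=k!.
\end{equation}
By (S1), the map $\sum_{i=1}^k(-1)^{k-i}\binom ki\Si[i]$ has a positive multiple $\delta_k$ which is $(2nk-1)$-trivial. It satisfies
\begin{equation}\label{delta}
\deg_j\delta_k=0\quad(j<k),\qquad \deg_k\delta_k\neq0.
\end{equation}

We first glue $E_{(p)}$ to a wedge of spheres in a prescribed way, and realize the result as a suspension spectrum.

\begin{proposition}\label{realize}
Let $\lambda=(\lambda_j)_{j\geq1}$ be a sequence of units of $\Zp$. There exist a $(2n-1)$-connected complex $X_\lambda$ of finite type and a $p$-local equivalence $u_\lambda\colon\Si X_\lambda\to E_{(p)}$ such that

$(1)$ $\Si X_\lambda[1/p]\simeq\bigvee_{j\geq1}S^{2nj}[1/p]$;

$(2)$ the isomorphism induced by $u_\lambda$ on rational homology carries $H_{2nj}(X_\lambda;\Z[1/p])$ onto $\Z[1/p]\,\lambda_j\beta_j$.

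If $n=1$, then $X_\lambda$ can be taken to have one cell in every even dimension and no other cells.
\end{proposition}

\begin{proof}
We construct complexes $W_1\subset W_2\subset\cdots$ with $W_1=S^{2n}$ and $W_j=W_{j-1}\cup e^{2nj}$, whose attaching maps are stably trivial. They will carry a class $z$ of degree $2n$ such that $z^j$ is $d_j$ times a generator of $H^{2nj}(W_j;\Z)$, with $d_j>0$. Write $c_j$ for the part of $d_j$ prime to $p$. We claim that at step $j$ we can place $c_j$ in any prescribed unit residue class modulo any power of $p$.

For $j=1$, take $z$ to be a suitable multiple of the generator. For $j\geq2$, let $G$ be the homotopy fibre of
\[
\iota^j\colon K(\Q,2n)\longrightarrow K(\Q,2nj).
\]
Then $H^*(G;\Q)=\Q[\iota]/(\iota^j)$. The class $z$ lifts to a map $W_{j-1}\to G$, and every such lift is a rational equivalence. So there is an element $\omega\in\pi_{2nj-1}(W_{j-1})$ of infinite order. Its stable class has finite order, since $H_{2nj-1}(W_{j-1};\Q)=0$. After passing to a multiple, we may assume that $\omega$ is stably trivial.

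In the mapping cone of $\omega$, the class $z^j$ is $d$ times a generator for some $d\geq0$. If $d$ were zero, then $z$ would lift to $G$ over the whole cone. This lift would restrict to a rational equivalence $W_{j-1}\to G$ killing $\omega$, which is impossible. Thus $d>0$. Attaching the cell by $m\omega$ gives $d_j=md$. A suitable positive $m$ prime to $p$ proves the claim.

We use this freedom to choose the $c_j$, together with elements $a_j\in\Zp$, so that
\begin{equation}\label{choice}
c_j/\lambda_j=1+p\sum_{k\leq j}a_k\deg_j\delta_k .
\end{equation}
Indeed, suppose $a_1,\dots,a_{j-1}$ are given. Since $\deg_j\delta_j\neq0$, equation \eqref{choice} can be solved for $a_j$ whenever $c_j$ lies in a certain unit residue class modulo a power of $p$. By \eqref{delta}, the self-equivalence $\alpha=\id+p\sum_ka_k\delta_k$ of $E_{(p)}$ then has degree $(c_j/\lambda_j)$.

Put $W=\bigcup W_j$. It is stably a wedge of spheres, and $z\colon W\to K(\Q,2n)$ is a rationalization. Define $X_\lambda$ to be the homotopy pullback of
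\[
W[1/p]\stackrel{z}{\longrightarrow}K(\Q,2n)\longleftarrow K_{(p)}.
\]
The Mayer--Vietoris sequence of homotopy groups shows that $X_\lambda$ is $(2n-1)$-connected, and that the two projections are its localizations away from $p$ and at $p$. Its homology groups are finitely generated, because this holds over $\Z[1/p]$ and over $\Zp$. Property (1) is inherited from $W$.

The projection $x\colon X_\lambda\to K_{(p)}$ carries $H_{2nj}(X_\lambda;\Z[1/p])$ onto $\Z[1/p]\,d_j\beta_j=\Z[1/p]\,c_j\beta_j$. Hence $u_\lambda=\alpha^{-1}\circ\Si x$ satisfies (2).

If $n=1$, both localizations have torsion-free homology. So $X_\lambda$ has the homology groups of $\CP$, and we take a minimal cell structure.
\end{proof}

From now on we identify the $p$-localization of $\Si X_\lambda$ with $E_{(p)}$, and its rationalization with $E_\Q$, by means of $u_\lambda$.

\begin{lemma}\label{stable}
If $X_\lambda$ and $X_\mu$ are stably equivalent, then $E_{(p)}$ has a self-equivalence of degree $(\pm\mu_j/\lambda_j)$, for some choice of signs.
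\end{lemma}

\begin{proof}
A stable equivalence localizes to a self-equivalence of $E_{(p)}$, whose degrees $s_j$ are units of $\Zp$. By Proposition \ref{realize}(2), $s_j\lambda_j/\mu_j$ is a unit of $\Z[1/p]$. It is also a unit of $\Zp$, so it equals $\pm1$.
\end{proof}

To compare the spaces $QX_\lambda$, an unstable self-equivalence is enough. Its rationalization need not be linear, and the work lies in correcting the nonlinear terms.

\begin{proposition}\label{unstable}
If the space $\Oi E_{(p)}$ has a self-equivalence $\theta$ of degree $(\mu_j/\lambda_j)$, then $QX_\lambda\simeq QX_\mu$.
\end{proposition}

\begin{proof}
Put $A=QX_\lambda$, $F=\Si X_\mu$ and $s_j=\mu_j/\lambda_j$. There is an exact sequence
\begin{equation}\label{MV}
[A,\Oi F]\longrightarrow[A,\Oi E_{(p)}]\oplus[A,\Oi F[1/p]]\longrightarrow[A,\Oi E_\Q],
\end{equation}
whose second map is the difference of the rationalizations. The last group is $\prod_jH^{2nj}(A;\Q)$. We write the rationalization of a map $g$ as a formal sum $\ch(g)=\sum_j y_j\beta_j$, with $y_j\in H^{2nj}(A;\Q)$.

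Let $v=\Oi u_\lambda$, and write $\ch(v)=\sum_jw_j\beta_j$. Since $v$ is a rational equivalence,
\[
H^*(A;\Q)=\Q[w_1,w_2,\dots].
\]
Put $f_1=\theta v$. By Proposition \ref{realize} there is a stable map $\Si X_\lambda\to F[1/p]$ which sends $\lambda_j\beta_j$ to $\mu_j\beta_j$ and is an equivalence away from $p$. Let $f_2$ be the induced map of infinite loop spaces. Then
\begin{equation}\label{chf}
\ch(f_1)=\sum_j(s_jw_j+\text{decomposables})\beta_j,\qquad
\ch(f_2)=\sum_js_jw_j\beta_j .
\end{equation}

Let $m=w_{j_1}\cdots w_{j_r}$ be a monomial with $r\geq2$, and call $j=j_1+\dots+j_r$ its weight. We construct $(2nj-1)$-trivial maps
\[
g_m\colon A\to\Oi E_{(p)},\qquad h_m\colon A\to\Oi F[1/p],
\]
both zero on all homotopy groups, such that
\begin{equation}\label{chg}
\ch(g_m)=q_m\,m\beta_j+\sum_{i>j}(\text{decomposables})\beta_i,\qquad
\ch(h_m)=q'_m\,m\beta_j
\end{equation}
for nonzero rational numbers $q_m$ and $q'_m$.

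Subtracting the two projections from the multiplication of $K$ gives a stable map $\Si(K\times K)\to E$. It factors through a pairing $E\wedge E\to E$, which sends $\beta_i\otimes\beta_k$ to $\binom{i+k}{i}\beta_{i+k}$. This pairing and the diagonal of $A$ define a product on $[A,\Oi E_{(p)}]$, compatible with $\ch$. Multiply the $r$ elements $(\Oi\delta_{j_t})v$, with any bracketing. By \eqref{delta}, the rationalization of the product has the form required of $g_m$. By (S1), we can take for $g_m$ a positive multiple which is $(2nj-1)$-trivial.

Next let $\kappa_i\colon\Si A\to S^{2ni}[1/p]$ be the counit followed by the projection given by Proposition \ref{realize}(1). Rationally $\kappa_i$ is a nonzero multiple of $w_i$. Define $h_m$ to be the cup product $\kappa_{j_1}\cdots\kappa_{j_r}$ in stable cohomotopy, followed by the inclusion of the summand $S^{2nj}[1/p]$ in $F[1/p]$. This is $(2nj-1)$-trivial and satisfies \eqref{chg}.

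As maps of spaces, both $g_m$ and $h_m$ factor through the reduced diagonal $A\to A\wedge A$. The reduced diagonal of a sphere of positive dimension is null, so both are zero on homotopy groups.

Now observe that
\begin{equation}\label{approx}
q\,\Zp+q'\,\Z[1/p]=\Q\qquad\text{for all }q,q'\in\Q\setminus\{0\},
\end{equation}
because the first summand is open and the second is dense in the $p$-adic topology. We choose $a_m\in\Zp$ and $b_m\in\Z[1/p]$, by induction on the weight, so that
\[
f_1'=f_1+\sum_ma_mg_m\qquad\text{and}\qquad f_2'=f_2+\sum_mb_mh_m
\]
have the same rationalization. Suppose that the choices in weights less than $j$ make the coefficients of $\beta_i$ agree for $i<j$. By \eqref{chf} and \eqref{chg}, the coefficients of $\beta_j$ then differ by a rational combination of decomposable monomials of weight $j$. By \eqref{approx}, the coefficient of each such monomial $m$ can be removed by a choice of $a_m$ and $b_m$. This does not alter the lower coefficients. There are finitely many monomials of each weight, so both sums exist by (S2).

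By \eqref{MV}, the pair $(f_1',f_2')$ comes from a map $f\colon A\to\Oi F=QX_\mu$. On homotopy groups $f_1'$ agrees with $f_1$, and $f_2'$ with $f_2$. So $\pi_*(f)$ is an isomorphism both at $p$ and away from $p$. Hence $f$ is a homotopy equivalence.
\end{proof}

It remains to find degrees which are realized unstably but not stably. The following restrictions on stable maps are classical in nature; for projective spaces compare McGibbon \cite{McG}.

\begin{lemma}\label{congruence}
Let $g$ be a self-map of the spectrum $E_{(p)}$, of degree $(s_j)$.

$(1)$ We have $s_1\equiv s_p\pmod p$.

$(2)$ If $n=1$ and $s_j=0$ for all $j<k$, then $s_k\in k!\,\Zp$.
\end{lemma}

\begin{proof}
$(1)$ With $\Zp$ coefficients, $g^*\iota=s_1\iota$ and $g^*(\iota^p)=s_p\iota^p+\tau$ for a torsion class $\tau$. Modulo $p$ we have $\iota^p=\mathcal P^n\iota$, where $\mathcal P^n$ is the Steenrod power, so $g^*(\iota^p)\equiv s_1\iota^p$. Thus $(s_1-s_p)\iota^p\equiv\tau$ modulo $p$. Pull this relation back along $y^n\colon\CP\to K$, where $y$ generates $H^2(\CP;\Z)$. The class $\tau$ goes to zero, while $\iota^p$ goes to the generator $y^{np}$.

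$(2)$ The reduced $p$-local complex $K$-theory of $\CP$ in degree zero is $\xi\,\Zp[[\xi]]$, where $\xi$ has Chern character $e^y-1$. Write $g^*\xi=\sum_la_l\xi^l$ with $a_l\in\Zp$. Taking Chern characters gives
\[
\sum_{j\geq1}s_j\,y^j/j!=\sum_{l\geq1}a_l(e^y-1)^l .
\]
So $a_l=0$ for $l<k$, and $s_k=k!\,a_k$.
\end{proof}

For $n=1$, the following splitting provides unstable maps which violate (2).

\begin{theorem}[Segal \cite{Segal}]\label{segal}
There are maps $r\colon Q\CP\to BU$ and $s\colon BU\to Q\CP$ with $rs\simeq\id$. Both are rational equivalences.
\end{theorem}

\begin{lemma}\label{gamma}
Let $n=1$ and let $k$ be odd. There is a $(2k-1)$-trivial self-map $\Gamma_k$ of $Q\CP$ with $\deg_j\Gamma_k=\sigma_k(j)/k$ for all $j$.
\end{lemma}

\begin{proof}
Let $\gamma^k\colon BU\to BU$ represent the operation $\gamma^k(x)=\Lambda^k(x+k-1)$ on reduced $K$-theory, where $\Lambda^k$ is the exterior power \cite[Chapter III]{Atiyah}. Put $\Gamma_k=s\gamma^kr$.

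On a finite complex of dimension less than $2k$, the class $x+k-1$ is represented by a bundle of rank $k-1$, so $\gamma^k(x)=0$. Hence $\gamma^k$ is null on the $(2k-1)$-skeleton of $BU$. It follows that $\Gamma_k$ factors through a $(2k-1)$-connected complex, and so is $(2k-1)$-trivial.

On $\tilde K(S^{2j})$ products vanish and the Adams operation $\psi^i$ is multiplication by $i^j$. By Newton's formula, $\Lambda^i$ acts as $(-1)^{i-1}i^{j-1}$. Therefore $\gamma^k$ acts on $\pi_{2j}(BU)$ as
\[
\sum_{i=1}^k\binom{k-1}{i-1}(-1)^{i-1}i^{j-1}
=\frac1k\sum_{i=1}^k(-1)^{i-1}\binom ki i^j=\frac{\sigma_k(j)}k .
\]
Since $r$ and $s$ are rationally inverse, this number is $\deg_j\Gamma_k$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{uncountable}
There are complexes $X_I$, indexed by the subsets $I\subseteq\{2,3,4,\dots\}$, each having one cell in every even dimension and no other cells, such that all the $QX_I$ are homotopy equivalent and $\Si X_I\not\simeq\Si X_J$ for $I\neq J$.
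\end{theorem}

\begin{proof}
Take $n=1$. By Lemma \ref{gamma} and (S2), we can form the self-equivalence
\[
\theta_I=\id+p\sum_{i\in I}\Gamma_{p^i}
\]
of $\Oi E_{(p)}$. Let $\lambda^I$ be its degree. Then
\[
\lambda^I_j=1+p\sum_{i\in I}\frac{\sigma_{p^i}(j)}{p^i}\equiv1\pmod p .
\]
Put $X_I=X_{\lambda^I}$. Since $\lambda^\emptyset=(1,1,\dots)$, Proposition \ref{unstable} gives $QX_\emptyset\simeq QX_I$ for every $I$.

Suppose that $I\neq J$ and that $X_I$ and $X_J$ are stably equivalent. Lemma \ref{stable} gives a self-map $g$ of $E_{(p)}$ of degree $(\pm\lambda^J_j/\lambda^I_j)$. The stable map $g^2-\id$ has degrees
\[
s_j=(\lambda^J_j-\lambda^I_j)\,\frac{\lambda^J_j+\lambda^I_j}{(\lambda^I_j)^2},
\]
and the fraction is a unit of $\Zp$ because $p$ is odd.

Let $i$ be the least element of the symmetric difference of $I$ and $J$, and put $k=p^i$. By \eqref{sigma}, $s_j=0$ for $j<k$, and $s_k$ is a unit times $p\,(k-1)!$. But Lemma \ref{congruence}(2) says that $s_k$ is divisible by $k!=p^i(k-1)!$. As $i\geq2$, this is a contradiction.
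\end{proof}

For highly connected examples we use the simpler fact that $K$ is a retract of $QK$.

\begin{theorem}\label{connected}
For all $m,n\geq1$ there are $(2n-1)$-connected complexes $Y_1,\dots,Y_m$ of finite type, no two of them stably equivalent, with $QY_1\simeq\cdots\simeq QY_m$.
\end{theorem}

\begin{proof}
Choose a prime $p>2m$. For $1\leq a\leq m$, let $Y_a=X_\lambda$ with $\lambda=(a,1,1,\dots)$.

Let $\rho\colon QK\to K$ be the infinite loop map extending the identity of $K$. Then $\eta\rho$ is the identity on $\pi_{2n}(QK)=\Z$, and it is zero on all other homotopy groups. So $\id+(a-1)\eta\rho$ is a self-equivalence of $\Oi E_{(p)}$ of degree $(a,1,1,\dots)$. Proposition \ref{unstable} gives $QY_1\simeq QY_a$.

If $Y_a$ and $Y_b$ are stably equivalent, then Lemmas \ref{stable} and \ref{congruence}(1) give $a\equiv\pm b\pmod p$. Since $p>2m$, this forces $a=b$.
\end{proof}

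Together with Theorem \ref{integral}, our first family has the following consequence.

\begin{corollary}
There is a simply connected homotopy type of finite type carrying $2^{\aleph_0}$ free infinite loop structures, no two of which are equivalent even as $H$-spaces.
\end{corollary}

\section{Appendix}
\noindent Here we show that finite type cannot be omitted from Theorem \ref{A}(1). The argument is an Eilenberg swindle applied to Kuhn's solution of the Whitehead conjecture, and it may be known to experts. Everything is localized at $2$, and $SP^m$ denotes the $m$-th symmetric power of the sphere spectrum.

\begin{theorem}[Kuhn \cite{Kuhn82,Kuhn15}]\label{whitehead}
There are connected spaces $L_k$ with $L_0=S^1$ and $\Si L_k\simeq\Sigma^{1-k}SP^{2^k}/SP^{2^{k-1}}$ for $k\geq1$, together with maps
\[
d_k\colon QL_{k+1}\to QL_k,\qquad s_k\colon QL_k\to QL_{k+1},
\]
such that $d_ks_k+s_{k-1}d_{k-1}$ is a self-equivalence of $QL_k$ for every $k\geq1$.
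\end{theorem}

By Nakaoka's calculation \cite{Nakaoka}, the reduced mod $2$ homology of $L_1$ begins in degree $2$, and that of $L_2$ begins in degree $5$.

\begin{proposition}
There are $2$-local spaces $X$ and $Y$ with $QX\simeq QY$, such that $H_2(X;\Z/2)=0$ and $H_2(Y;\Z/2)\neq0$.
\end{proposition}

\begin{proof}
Put $A=Q(L_0\vee L_2)\simeq QL_0\times QL_2$ and $B=QL_1$. Theorem \ref{whitehead} with $k=1$ shows that $B$ is a homotopy retract of $A$. Let $C$ be the homotopy fibre of a retraction $A\to B$. Adding the maps $B\to A$ and $C\to A$ gives a map $B\times C\to A$ which is an isomorphism on homotopy groups. So $A\simeq B\times C$.

Let $X$ be the wedge of countably infinitely many copies of $L_0\vee L_2$, and let $Y=X\vee L_1$. These spaces have the stated homology. The space $QX$ is equivalent to the weak product of countably many copies of $B\times C$. It therefore absorbs one more copy of $B$, and
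\[
QY\simeq QX\times B\simeq QX.\qedhere
\]
\end{proof}

\end{document}
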